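\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\Rv}{\mathcal{R}}
\newcommand{\Mv}{\mathfrak{M}}
\newcommand{\Nv}{\mathfrak{N}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pr}{\overline{\sigma}}
\newcommand{\TA}{T_{\A}}
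\newcommand{\TH}{T_{\A,\sigma\text{-}\mathrm{Hen}}}

\title{A short proof of field quantifier elimination\\ in analytic difference valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Rideau's theorem that $\sigma$-Henselian valued fields of characteristic zero with analytic structure eliminate field quantifiers, resplendently relative to the leading term sorts. A single construction, based on the images of a ball under the powers of $\sigma$, handles residual, ramified and immediate extensions at once. The proof uses no pseudo-convergent sequences, no maximal extensions and no earlier quantifier elimination theorem.
\end{abstract}

\section*{Introduction}

The Ax--Kochen--Er\v{s}ov principle \cite{AK,Ers} reduces the theory of a Henselian valued field of residue characteristic zero to that of its residue field and value group. Basarab \cite{Bas} and Kuhlmann \cite{Kuh} gave it a syntactic form that holds in all Henselian fields of characteristic zero: quantifiers over the field can be traded for quantifiers over the leading term sorts $\RV_n$.

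Such results have been extended to two kinds of expansions. Fields with analytic functions were studied by Denef and van den Dries \cite{DvdD}, and then in \cite{vdDHM,LR,CLR,CL}. Fields with an automorphism were studied in \cite{BMS,AvdD} for isometries, and by Durhan and Onay \cite{DO} in general. Following a first attempt by Scanlon \cite{Sca}, Rideau \cite{Rid} combined the two. His main theorem says that $\sigma$-Henselian fields with analytic structure eliminate quantifiers resplendently relative to $\RV$. We reprove it here (Theorem~\ref{thm:main}) with the same language and axioms. In particular the residue characteristic and the automorphism are arbitrary, and the analytic structure may live on a finer valuation ring.

The proof in \cite{Rid}, the only one we know of, first establishes quantifier elimination without $\sigma$. It then combines Weierstrass preparation for terms with cell decomposition, and runs two inductions on the complexity of terms, one for residual and ramified extensions and one for immediate extensions. The second requires modifying pseudo-convergent sequences and proving uniqueness of maximal immediate extensions. Mixed characteristic is reached through an equivalence of categories. We need none of these steps. The only results on analytic structures that we quote are Weierstrass division and its basic consequences, listed in Fact~\ref{fact}.

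Here is the idea. Let $F$ be the domain of a partial embedding, let $a\notin F$, and let $b$ be the largest ball around $a$ that misses $F$. As long as $\sigma^i(b)$ contains nothing algebraic over the analytic field $F\langle a,\dots,\sigma^{i-1}(a)\rangle$, all points of the box $b\times\dots\times\sigma^i(b)$ look alike over $F$. If this never stops, $a$ can be sent to any point of the corresponding ball on the other side. If it stops at $i=n$, take a polynomial of least degree with a root in $\sigma^n(b)$. Its partial derivatives have smaller degree, so they have constant leading term on the box, and $\sigma$-Henselianity provides a solution in $b$. We adjoin this solution to $F$ in place of $a$. The gain comes from asking for a root anywhere in the box. Earlier proofs look for approximate roots of the special form $(x,\sigma(x),\dots,\sigma^n(x))$, and must then prevent cancellation in the linear part of the equation.

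Several ingredients are borrowed. Minimal degree arguments go back to Kaplansky \cite{Kap}. Deducing linear approximation from the minimality of a term is Rideau's idea \cite[Section~6]{Rid}, and the no-cancellation condition in Lemma~\ref{lem:ball} is the regularity of \cite{DO}. The description of types by balls is familiar from \cite{HHM,Fle,CHR}, and is applied one coordinate at a time in \cite{HR}. Proposition~\ref{prop:prep} is the classical preparation argument of \cite{DvdD,LR}. Proposition~\ref{prop:lin} is a form of the Jacobian property \cite{CL,CHR}. Proposition~\ref{prop:trans} is a pointwise form of the analysis of one-variable terms in \cite{vdDHM,CL} (see also \cite{BvdD}). We prove all of them directly, in the form we need.

Section~\ref{sec:lang} fixes the languages, and Section~\ref{sec:an} concerns analytic functions of one variable. Section~\ref{sec:coar} introduces a coarsening that makes the argument uniform in the residue characteristic. Section~\ref{sec:hen} recalls $\sigma$-Henselianity. Section~\ref{sec:red} extends embeddings when there is no automorphism, and Section~\ref{sec:EQ} proves the theorem.

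\section{Leading term languages}\label{sec:lang}

Let $(K,v)$ be a valued field of characteristic zero, with valuation ring $\Ov$ and maximal ideal $\Mv$. For $n\geq1$, let $\rv_n\colon K\to\RV_n=K^\times/(1+n\Mv)\cup\{0\}$ be the natural map.

\begin{definition}[Leading term language]
The sorts are the field sort, with the ring language, and the $\RV_n$. Each $\RV_n$ carries its multiplication, the constants $0,1$ and the relation $v(x)\leq v(y)$. The language also contains the maps $\rv_n$ and, for $m\mid n$, the projection $\RV_n\to\RV_m$ and a function $+_{m,n}$. This function sends $(\rv_n(x),\rv_n(y))$ to $\rv_m(x+y)$ if $v(x+y)\leq\min\{v(x),v(y)\}+v(n/m)$, and to $0$ otherwise.
\end{definition}

An \emph{$\RV$-enrichment} of a language adds new sorts, and new symbols that involve only the $\RV_n$ and the new sorts. The \emph{$\RV$-part} of a structure is its reduct to all sorts other than the field. In every language below, the $\rv_n$ are the only symbols linking the field to the $\RV$-part.

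\begin{definition}[Resplendent elimination]
A theory $T$ \emph{eliminates quantifiers resplendently relative to $\RV$} if every theory containing $T$, in any $\RV$-enrichment, eliminates quantifiers once a predicate is added for each formula of the $\RV$-part.
\end{definition}

\section{Analytic functions}\label{sec:an}

Fix a Noetherian ring $A$, separated and complete for the $I$-adic topology of an ideal $I$. Let $\A_{m,n}=A\langle X_1,\dots,X_m\rangle[[Y_1,\dots,Y_n]]$, where $A\langle\bar X\rangle$ consists of the series whose coefficients tend to $0$. Let $\A=\bigcup\A_{m,n}$. We call the $X_i$ \emph{closed} variables and the $Y_i$ \emph{open} variables, and write $\jj$ for the ideal generated by $I$ and the open variables. The ring $\A_{m,n}$ is the $\jj$-adic completion of $A[\bar X,\bar Y]$. So it is Noetherian, $1+\jj$ consists of units, and every element is congruent modulo $\jj$ to a polynomial over $A$.

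\begin{definition}[Analytic field]
An \emph{analytic field} is a field with a valuation ring $\Rv$, of maximal ideal $\Nv$, together with compatible ring morphisms from each $\A_{m,n}$ to the ring of functions $\Rv^m\times\Nv^n\to\Rv$. The variables must be sent to the coordinate functions, and $I$ into $\Nv$.
\end{definition}

We write $|\cdot|$ for the valuation of $\Rv$, multiplicatively. Tuples in $\Rv^m\times\Nv^n$ are \emph{admissible} for $g\in\A_{m,n}$, and $g$ takes the value $0$ at all other tuples. Let $Q(x,y)=x/y$, with $Q(x,0)=0$. A \emph{term over $F$} is built from variables and elements of $F$ using the ring operations, $Q$ and $\A$. An \emph{analytic embedding} is an embedding of valued fields that commutes with $\A$. We write $F\langle\bar x\rangle$ for the analytic subfield generated by $F$ and $\bar x$, and $t^f$ for the result of applying $f$ to the parameters of $t$.

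A series is \emph{regular of degree $\ell$} in a closed variable $Z$ if it is congruent modulo $\jj$ to a monic polynomial of degree $\ell$ in $Z$. It is regular of degree $\ell$ in an open variable $Z$ if it is congruent to $Z^\ell$ modulo $I$, $Z^{\ell+1}$ and the other open variables.

\begin{fact}[{\cite[Sections 4.1, 4.4 and 4.5]{CL}; see also \cite[Corollary 3.3]{LR} and \cite[Theorem 2.18]{CLR}}]\label{fact}\leavevmode
\begin{enumerate}
\item Let $g\in\A_{m,n}$ be regular of degree $\ell$ in $Z$. Every element of $\A_{m,n}$ is congruent modulo $g$ to a polynomial in $Z$ of degree less than $\ell$. Moreover, $g$ is a unit times a monic polynomial in $Z$ of degree $\ell$.
\item Substituting elements of $\A$ for closed variables and elements of $\jj$ for open variables yields an element of $\A$. In an analytic field it is interpreted as the composite function.
\item Analytic fields are Henselian, and their analytic structure extends to the algebraic closure.
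\end{enumerate}
\end{fact}

We use (ii) freely. For $g\in\A$, the formal Taylor formula $g(\bar Z+\bar H)\equiv g(\bar Z)+\sum_i\partial_ig(\bar Z)H_i$ modulo $(\bar H)^2$ shows that $g$ is differentiable at admissible tuples, with partial derivatives $\partial_ig$. It also gives, for admissible $\bar x$ and $\bar y$,
\begin{equation}\label{eq:lip}
|g(\bar x)-g(\bar y)|\leq\max_i|x_i-y_i|.
\end{equation}

\begin{definition}[$\TA$]
A model of $\TA$ is a valued field $(K,v)$ of characteristic zero that is an analytic field for some valuation ring $\Rv\subseteq\Ov$ of $K$. We add to the leading term language the symbols $Q$ and $\A$, the relation $|x|\geq|y|$ on $\RV_1$ and, for every unit $E\in\A^\times$ and every $n$, the function $E_n$ induced by $E$ on $\RV_n$. The latter is well defined by \eqref{eq:lip}.
\end{definition}

\begin{lemma}\label{lem:alg}
Let $F\subseteq L$ be analytic fields and $F_1$ an intermediate field, algebraic over $F$. Then $F_1$ is an analytic subfield. Any field embedding of $F_1$ into an analytic field is analytic as soon as its restriction to $F$ is.
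\end{lemma}

\begin{proof}
The embedding preserves the valuation because $F$ is Henselian. Let $\bar c\in F_1$ be admissible for $g(\bar Z)$. The non-leading coefficients of the minimal polynomial of $c_i$ lie in $\Rv$, and in $\Nv$ if $c_i\in\Nv$. Viewing them as new variables of the same kind as $Z_i$ makes this polynomial regular in $Z_i$. Dividing $g$ by these polynomials in turn expresses $g(\bar c)$ as a polynomial in $\bar c$ whose coefficients are values of series at points of $F$. The same expression is valid in the target of the embedding.
\end{proof}

\begin{proposition}[Preparation with parameters]\label{prop:prep}
Let $F$ be an analytic field, let $g=\sum_jg_jZ^j\in\A$, and let $\bar c\in F$ be admissible values for the variables other than $Z$. There are $P\in F[Z]$, $E\in\A^\times$ and $\bar c'\in F$ such that
\[g(z,\bar c)=P(z)E(z,\bar c')\quad\text{and}\quad|E(z,\bar c')|=1\]
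for every admissible $z$ in every analytic extension of $F$. The largest absolute value of a coefficient of $P$ is $\max_j|g_j(\bar c)|$.
\end{proposition}

\begin{proof}
By Noetherianity there are $d_0$ and series $h_{ij}$ without $Z$ such that $g_j=\sum_{i\leq d_0}h_{ij}g_i$ for all $j$. If $Z$ is closed, then $g_j\to0$ $\jj$-adically, and the Artin--Rees lemma lets us assume that $h_{ij}\to0$ as $j\to\infty$. Put $h_i=\sum_{j>d}h_{ij}Z^{j-i}$ for $i\leq d_0$, and $h_i=0$ for $i>d_0$. If $d\geq d_0$ is large enough, then
\[g=\sum_{i\leq d}g_iZ^i(1+h_i),\qquad h_i\in\jj\cap Z\A.\]
Choose $\ell\leq d$ such that $e=g_\ell(\bar c)$ has maximal absolute value. Take the last such index if $Z$ is closed, and the first if $Z$ is open. If $e=0$, take $P=0$. Otherwise let
\[g^*=Z^\ell(1+h_\ell)+\sum_{i\leq d,\ i\neq\ell}W_iZ^i(1+h_i),\]
where $W_i$ is a new variable, open if $|g_i(\bar c)|<|e|$ and closed otherwise. Then $g^*$ is regular of degree $\ell$ in $Z$, and $g(z,\bar c)=e\,g^*(z,\bar c,(g_i(\bar c)/e)_{i\neq\ell})$. Apply Fact~\ref{fact}(i) to $g^*$.
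\end{proof}

For the rest of this section, $L$ is an algebraically closed, non-trivially valued analytic field. Call $U\colon\Rv\to L$ \emph{analytic} if $U(z)=e\,g(z,\bar c)$ for some $g\in\A$ and $e,\bar c\in L$, with $z$ in a closed variable and $\bar c$ admissible. These functions form a ring that contains the polynomials and is closed under differentiation.

\begin{corollary}\label{cor:mv}
Let $U$ be analytic.
\begin{enumerate}
\item If $|U|$ is constant, then $U(z)=eE(z,\bar c)$ for some $e,\bar c\in L$ and $E\in\A^\times$.
\item There are $z\in\Rv$ and an integer $j\geq1$ such that $|j(U(1)-U(0))|\leq|U'(z)|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Prepare $U$. If $U\neq0$, the polynomial factor has no root in $\Rv$, so it equals $e\prod_i(1-\epsilon_iZ)$ with $\epsilon_i\in\Nv$. Each $1-\epsilon_iz$ is a value of the unit $1-YX$.

(ii) We may assume $U(0)=0$. Write $U(z)=e\,g(z,\bar c)$ and $u_j=e\,g_j(\bar c)$, so that $u_0=0$. The residue field is infinite, so Proposition~\ref{prop:prep} gives $\max_z|U(z)|=\max_j|u_j|$ and $\max_z|U'(z)|=\max_j|ju_j|$. Take $j\geq1$ with $|u_j|$ maximal.
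\end{proof}

For a term $s(\bar X)$, define the term $\partial_is$ by the sum, product and chain rules, with $\partial_iQ(s_1,s_2)=Q(s_2\partial_is_1-s_1\partial_is_2,s_2^2)$.

\begin{lemma}\label{lem:line}
Let $s$ be a term over $L$, and assume that each of its subterms has constant absolute value on $\{\bar x+z\bar h:z\in\Rv\}$. Then $z\mapsto s(\bar x+z\bar h)$ is analytic, with derivative $\sum_ih_i\,\partial_is(\bar x+z\bar h)$.
\end{lemma}

\begin{proof}
We use induction on $s$. Only $Q(s_1,s_2)$ and $g(s_1,\dots,s_r)$ need attention. By Corollary~\ref{cor:mv}(i), each $s_j$ restricts to a function $e_jE_j(z,\bar c)$ with $E_j$ a unit. If the denominator vanishes, or the arguments of $g$ are not admissible, at one point, then the same holds everywhere, and $s$ and the $\partial_is$ vanish identically. Otherwise the restriction of $s$ is analytic, by inverting $E_2$ or by substitution, and the usual rules compute its derivative.
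\end{proof}

\section{Coarsening}\label{sec:coar}

In a model $K$ of $\TA$, let $w$ be the valuation with ring $\Ov[\frac12,\frac13,\dots]$. Its maximal ideal is $\Mv_w=\bigcap_nn\Mv$, and its residue field $\kk(K)$ has characteristic zero. If $v$ has residue characteristic zero, then $w=v$. Let
\[\rv_\infty\colon K\to\RV_\infty(K)=K^\times/(1+\Mv_w)\cup\{0\}\]
be the natural map. We regard $\kk(K)$ as a subset of $\RV_\infty(K)$ and write $\res$ for the residue map of $w$. By \eqref{eq:lip}, $\kk(K)$ is an analytic field with valuation ring $\Rv/\Mv_w$. By Fact~\ref{fact}(iii), $K^\alg$ is again a model of $\TA$.

\begin{definition}[Leading term embedding]
Let $L,L'\models\TA$. A \emph{leading term embedding} is a multiplicative map $\rho\colon\RV_\infty(L)\to\RV_\infty(L')$ that restricts to an analytic embedding $\kk(L)\to\kk(L')$ and sends elements of positive $w$-value to elements of positive $w$-value. We write $x\sim x'$ when $\rho(\rv_\infty(x))=\rv_\infty(x')$.
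\end{definition}

\begin{lemma}\label{lem:sim}
Assume that $x_i\sim x_i'$ for all $i$.
\begin{enumerate}
\item The relation $\sim$ is preserved by products and by $Q$. It preserves and reflects the conditions $x_1=0$, $w(x_1)\leq w(x_2)$ and $|x_1|\leq|x_2|$.
\item We have $w(\sum x_i)=\min_iw(x_i)$ if and only if $w(\sum x'_i)=\min_iw(x'_i)$. In that case $\sum x_i\sim\sum x_i'$.
\item If $g\in\A$ and $|g(\bar x)|=1$, then $g(\bar x)\sim g(\bar x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition, and it shows that $\rho(\res(x_i))=\res(x_i')$ whenever $w(x_i)\geq0$. For (ii), divide by a summand of least value and take residues. For (iii), take residues.
\end{proof}

\begin{proposition}\label{prop:rho}
Let $K,K'\models\TA$ with $K'$ $\aleph_1$-saturated. Let $\rho_0$ embed the $\RV$-part of $K$ into that of $K'$, with $\rho_0(\rv_n(c))=\rv_n(c)$ for all $c\in A$ and all $n$. Then there is a leading term embedding $\rho\colon\RV_\infty(K^\alg)\to\RV_\infty(K'^{\,\alg})$ that maps $\RV_\infty(K)$ into $\RV_\infty(K')$ and satisfies, for $x\in K$ and $x'\in K'$,
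\begin{equation}\label{eq:rho}
x\sim x'\iff\rho_0(\rv_n(x))=\rv_n(x')\text{ for all }n.
\end{equation}
\end{proposition}

\begin{proof}
By saturation, \eqref{eq:rho} defines a multiplicative map $\rho\colon\RV_\infty(K)\to\RV_\infty(K')$. It preserves comparisons for $v$ and $|\cdot|$, and we have $c\sim c$ for $c\in A$, in particular for integers. Since $w(x)>0$ means that $v(x)>v(n)$ for all $n$, it also preserves comparisons for $w$.

We check that $\rho$ is additive on $\kk(K)$. Let $x\sim x'$ and $y\sim y'$ with $w(x)=w(y)=0$. If $w(x+y)>0$, then $\rv_\infty(x)=\rv_\infty(-y)$, and so $\rv_\infty(x')=\rv_\infty(-y')$. If $w(x+y)=0$, then for each $m$ there is $n$ with $\rv_n(x)+_{m,n}\rv_n(y)=\rv_m(x+y)\neq0$. Applying $\rho_0$ gives $x+y\sim x'+y'$.

Next we check that $\rho$ commutes with each $g\in\A$ on $\kk(K)$. If $\kk(K)$ is trivially valued, then $I$ and all open arguments vanish in $\kk(K)$, so $g$ acts as a polynomial over $A$ on $\kk(K)$ and on its image. Otherwise pick $\epsilon\in\Nv\setminus\Mv_w$ and $\epsilon'\in K'$ with $\epsilon\sim\epsilon'$. Let $E=1+Yg\in\A^\times$, with $Y$ a new open variable. For admissible $\bar x\sim\bar x'$, the symbols $E_n$ give $1+\epsilon g(\bar x)\sim1+\epsilon'g(\bar x')$. Taking residues, we obtain $\rho(\res\,g(\bar x))=\res\,g(\bar x')$.

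Finally, extend $\rho|_{\kk(K)}$ to a field embedding $\kk(K^\alg)\to\kk(K'^{\,\alg})$. It is analytic by Lemma~\ref{lem:alg}. Since $\RV_\infty(K)\cap\kk(K^\alg)=\kk(K)$, we get a morphism on the group $\RV_\infty(K)^\times\,\kk(K^\alg)^\times$. It extends to $\RV_\infty(K^\alg)^\times$ because $\RV_\infty(K'^{\,\alg})^\times$ is divisible. Every element has a power in the smaller group, so positivity of $w$ is still preserved.
\end{proof}

\section{$\sigma$-Henselianity}\label{sec:hen}

Fix an automorphism $g\mapsto g^\sigma$ of the system $(\A_{m,n})$. We consider models of $\TA$ with a field automorphism $\sigma$ that preserves $\Ov$ and $\Rv$ and satisfies $\sigma(g(\bar x))=g^\sigma(\sigma(\bar x))$. The language has symbols for $\sigma$ on the field and on each $\RV_n$. For every term $t$ we have $\sigma(t(\bar x))=t^\sigma(\sigma(\bar x))$, where $t^\sigma$ is obtained by applying $\sigma$ to the series and parameters in $t$. We write $\pr(x)=(x,\sigma(x),\dots,\sigma^n(x))$, with $n$ given by the context.

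\begin{definition}[{$\TH$, \cite[Section 4]{Rid}}]
Let $t(X_0,\dots,X_n)$ be a term over $K$, let $a,\bar d\in K$ with $\bar d\neq0$, and let $\xi\in v(K^\times)$. The tuple $(t,a,\bar d,\xi)$ is in \emph{$\sigma$-Hensel configuration} if
\[v\Bigl(t(\pr(y))-t(\pr(x))-\sum_id_i\sigma^i(y-x)\Bigr)>\min_iv\bigl(d_i\sigma^i(y-x)\bigr)\]
for all distinct $x,y\in K$ with $v(x-a)>\xi$ and $v(y-a)>\xi$, and moreover
\[v(t(\pr(a)))>\min_i\{v(d_i)+\sigma^i(\xi)\}.\]
The field is \emph{$\sigma$-Henselian} if for every such configuration there is $e\in K$ with $t(\pr(e))=0$ and $v(e-a)\geq v(\sigma^{-i}(t(\pr(a))/d_i))$ whenever $d_i\neq0$. The theory of non-trivially valued $\sigma$-Henselian fields is denoted $\TH$.
\end{definition}

We will verify the first inequality with the following criterion, which does not involve $\sigma$.

\begin{proposition}[Linear approximation]\label{prop:lin}
Let $L\models\TA$ be algebraically closed and non-trivially valued, and let $D\subseteq L^{n+1}$ be a coset of an $\Rv$-submodule. Let $t=\sum_{j\leq\ell}t_j(X_0,\dots,X_{n-1})X_n^j$ be a term over $L$, and let $\bar d\in L^{n+1}$ with $d_n\neq0$. Assume that all subterms of the $t_j$ have constant absolute value on $D$, and that $\rv_\infty(\partial_it)=\rv_\infty(d_i)$ on $D$ for all $i\leq n$. Then, for $\bar x,\bar y\in D$ with $x_n\neq y_n$,
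\begin{equation}\label{eq:lin}
w\Bigl(t(\bar y)-t(\bar x)-\sum_id_i(y_i-x_i)\Bigr)>\min_iw\bigl(d_i(y_i-x_i)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar h=\bar y-\bar x$. By Lemma~\ref{lem:line} applied to the $t_j$, the function $U(z)=t(\bar x+z\bar h)-z\sum_id_ih_i$ is analytic, and
\[U'(z)=\sum_i\bigl(\partial_it(\bar x+z\bar h)-d_i\bigr)h_i.\]
Hence $w(U'(z))>\min_iw(d_ih_i)$ for all $z\in\Rv$. Positive integers have $w$-value $0$, so Corollary~\ref{cor:mv}(ii) gives the same bound for $U(1)-U(0)$.
\end{proof}

\section{Extending analytic embeddings}\label{sec:red}

In this section $L$ and $L'$ are algebraically closed models of $\TA$, and a leading term embedding $\rho$ from $L$ to $L'$ is fixed. An analytic embedding $f\colon F\to L'$ of an analytic subfield $F\subseteq L$ is \emph{compatible} if $c\sim f(c)$ for all $c\in F$. Fix such an $f$.

\begin{definition}[Pair of balls]
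Let $C\subseteq F$ be non-empty and let $a\in L\setminus C$. For $c\in C$, put
\[B_c=\{x\in L:\rv_\infty(x-c)=\rv_\infty(a-c)\},\qquad B'_c=\{x'\in L':a-c\sim x'-f(c)\}.\]
The \emph{pair of balls of $a$ over $C$} consists of $b=\bigcap_{c\in C}B_c$ and $b'=\bigcap_{c\in C}B'_c$.
\end{definition}

Note that $a\in b$ and $b\cap C=\emptyset$, and that $b$ and $b'$ do not change when $f$ is extended. If $w(a-c_1)\leq w(a-c_2)$, the sum $a-c_1=(a-c_2)+(c_2-c_1)$ satisfies the condition in Lemma~\ref{lem:sim}(ii). Hence $B_{c_2}\subseteq B_{c_1}$ and $B'_{c_2}\subseteq B'_{c_1}$, so both families are chains. Fix such a pair $(b,b')$.

\begin{lemma}\label{lem:ball}
A non-zero $P\in F[X]$ has a root in $b$ if and only if $P^f$ has a root in $b'$. If it has none, then $P(x)\sim P^f(x')$ for all $x\in b$ and $x'\in b'$.
\end{lemma}

\begin{proof}
There are finitely many roots. So for some $c\in C$, all roots of $P$ in $B_c$ lie in $b$ and all roots of $P^f$ in $B'_c$ lie in $b'$. We may therefore assume that $C=\{c\}$. Let $x\in B_c$ and $x'\in B'_c$, and write $P=\sum_jp_j(X-c)^j$. The inequality
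\[w(P(x))\geq\min_jw\bigl(p_j(x-c)^j\bigr)\]
is an equality exactly when $P$ has no root in $B_c$. Indeed, this is immediate for linear $P$, and both sides are valuations on $L[X]$ by Gauss's lemma. The same holds for $P^f$ and $x'$. Since $p_j(x-c)^j\sim f(p_j)(x'-f(c))^j$, Lemma~\ref{lem:sim}(ii) gives both assertions.
\end{proof}

\begin{proposition}[Algebraic extensions]\label{prop:alg}
The map $f$ extends to a compatible embedding of $F^\alg$.
\end{proposition}

\begin{proof}
By Zorn's lemma it suffices to extend $f$ to some proper algebraic extension when $F\neq F^\alg$. Take $a\in F^\alg\setminus F$ and its pair of balls $(b,b')$ over $F$. Let $P\in F[X]$ be non-zero, of least degree, with a root $e\in b$. Then $P$ is irreducible and $e\notin F$. By Lemma~\ref{lem:ball}, $P^f$ has a root $e'\in b'$, and $R(e)\sim R^f(e')$ for every $R\in F[X]$ of smaller degree. So $e\mapsto e'$ defines an embedding of $F(e)$, which is compatible by Lemma~\ref{lem:alg}.
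\end{proof}

\begin{proposition}[Transcendental extensions]\label{prop:trans}
Assume that $b\cap F^\alg=\emptyset$. For any $x\in b$ and $x'\in b'$, the map $f$ extends to a compatible embedding of $F\langle x\rangle$ that sends $x$ to $x'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:alg} we may assume that $F$ is algebraically closed. By Lemma~\ref{lem:ball}, $x\mapsto x'$ extends $f$ to a field embedding of $F(x)$ such that $z\sim f(z)$ for all $z$.

We compute in $L$ and $L'$ simultaneously. Identify $z\in F(x)$ with $(z,f(z))\in L\times L'$, and let the function symbols act coordinatewise. The absolute value of a pair is that of its first coordinate. Let $V$ be the valuation ring of $|\cdot|$ on $F(x)$, with maximal ideal $\nn$. Put
\[S=\{g(\bar z):g\in\A,\ \bar z\in F(x)\text{ admissible}\},\qquad S^*=\{u\in S:|u|=1\}.\]
Then $S$ is a subring of $L\times L'$ containing $V$. The set $S^*$ is a group. Indeed, as $g$ is a polynomial modulo $\jj$, every $u\in S$ has the form $r+\sum_i\epsilon_ih_i(\bar z)$ with $r\in V$, $\epsilon_i\in\nn$ and $h_i\in\A$. If $|u|=1$, then $|r|=1$ and $u/r$ is a value of the unit $1+\sum_iY_ih_i$.

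\begin{claim}\label{claim:S}
Every $u\in S$ lies in $F(x)S^*$.
\end{claim}

Assume the claim, and let $H=F(x)S^*$. It is closed under products and under inverses of non-zero elements. It is closed under sums, since $r_1u_1+r_2u_2\in r_1S$ when $r_i\in F(x)$, $u_i\in S^*$ and $|r_2|\leq|r_1|$. So $H$ is a field, and hence the graph of a field embedding that extends $f$. By Lemma~\ref{lem:sim}(i) and (iii), the two coordinates of any element of $H$ are related by $\sim$. Now apply $g\in\A$ to a tuple from $H$. Either the tuple is admissible in neither coordinate and the value is $0$, or the value lies in $S$ by substitution. So $H$ is closed under $\A$, and it is the graph of a compatible embedding whose domain contains $F\langle x\rangle$.

It remains to prove the claim. Let $u=g(\bar z)$. Write each non-zero $z_j$ as an element of $F$ times a product of factors $(x-c_i)^{\pm1}$ with $c_i\in F$. Below, $\bar c$ denotes varying tuples from $F$. It suffices to find a decomposition
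\begin{equation}\label{eq:dec}
u=\sum_jr_ju_j\quad\text{with }r_j\in F(x),\ u_j\in S\text{ and }|u|=\max_j|r_j|,
\end{equation}
because we can then factor out the largest $r_j$.

\medskip\noindent\emph{Case 1: $|x-c|$ has no minimum for $c\in F$.}
Choose $c,d\in F$ with $|x-d|<|x-c|<|x-c_i|$ for all $i$, and put $y=(x-c)/(d-c)\in V$. Then $x-c_i=(c-c_i)(1+\epsilon_iy)$ with $\epsilon_i\in F\cap\nn$. By substitution, $u=g^*(y,\bar c)$ for some $g^*\in\A$. Proposition~\ref{prop:prep} gives $u=P(y)E(y,\bar c)$, as required.

\medskip
In the remaining cases we translate $x$ so that $|x|\leq|x-c|$ for all $c\in F$.

\medskip\noindent\emph{Case 2: $|x|\notin|F|$.}
Let $N_1=\nn\cap Fx$ and $N_2=\nn\cap Fx^{-1}$. Each $x-c_i$ equals $-c_i(1-\eta)$ or $x(1-\eta)$ with $\eta\in N_1\cup N_2$. Since $F$ is algebraically closed, a monomial $ex^k\in V$ with $e\in F$ and $k\neq0$ is a power of an element of $N_1\cup N_2$. The finitely many elements of $N_i$ that arise in this way are $(F\cap V)$-multiples of a single $y_i\in N_i$. Hence $u=g^*(y_1,y_2,\bar c)$, with $y_1$ and $y_2$ in open variables. Sorting monomials, and omitting the other variables, write
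\[g^*(Y_1,Y_2)=g_1(Y_1,Y_1Y_2)+Y_2\,g_2(Y_2,Y_1Y_2).\]
As $y_1y_2\in F\cap\nn$, Proposition~\ref{prop:prep} gives $u=P_1(y_1)u_1+y_2P_2(y_2)u_2$ with $P_i\in F[X]$ and $u_i\in S^*$. The absolute value of the first summand lies in $|F|\,|x|^k$ for some $k\geq0$, and that of the second in $|F|\,|x|^k$ for some $k<0$. The group $|F^\times|$ is divisible, so these values differ unless both are zero. This gives \eqref{eq:dec}.

\medskip\noindent\emph{Case 3: $|x|\in|F|$.}
Rescale so that $|x|=1$, and denote residues for $|\cdot|$ by a tilde. Then $\tilde x$ is transcendental over $\tilde F$. If $|c_i|>1$, then $x-c_i=-c_i(1-x/c_i)$. Let $G(X)$ be the product of $X$ and the $X-c_i$ with $|c_i|\leq1$, and put $y=1/G(x)$, so that $|y|=1$. By substitution, $u=g^*(x,y,\bar c)$.

Put $s=x+y$ and $\ell=\deg G+1$. Up to sign, $Z_2\,G(Z_1-Z_2)-1$ is monic of degree $\ell$ in $Z_2$, and it vanishes at $(s,y)$. Divide $g^*(Z_1-Z_2,Z_2,\ldots)$ by it, viewing the non-leading coefficients of $G$ as closed variables, and prepare the coefficients of the remainder. We obtain
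\[u=\sum_{j<\ell}P_j(s)\,y^j\,E_j(s,\bar c),\qquad P_j\in F[X],\ E_j\in\A^\times.\]
The rational function $\tilde s=(\tilde x\tilde G(\tilde x)+1)/\tilde G(\tilde x)$ has degree $\ell$, and $\tilde F(\tilde x)=\tilde F(\tilde s,\tilde y)$. So $1,\tilde y,\dots,\tilde y^{\ell-1}$ are linearly independent over $\tilde F(\tilde s)$. Moreover $|P_j(s)|\in|F|$, and the residue of $E_j(s,\bar c)$ is a non-zero element of $\tilde F[\tilde s]$. If the $P_j$ are not all zero, divide by an element of $F$ of absolute value $\max_j|P_j(s)|$ and take residues. This shows that $|u|=\max_j|P_j(s)|$, which gives \eqref{eq:dec}.
\end{proof}

\section{Field quantifier elimination in $\TH$}\label{sec:EQ}

Let $M\models\TH$ have field $K$, and put $L=K^\alg$. We use the same letters, with primes or stars, for other models. In each model we extend $\sigma$ to a field automorphism of the algebraic closure. By Henselianity, the extension preserves the valuation ring of $w$.

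Let $F\subseteq K$ be an analytic subfield with $\sigma(F)\subseteq F$. A \emph{target for $F$} consists of:
\begin{itemize}
\item an $|M|^+$-saturated model $M'\models\TH$;
\item a leading term embedding $\rho$ from $L$ to $L'$ that maps $\RV_\infty(K)$ into $\RV_\infty(K')$ and commutes with $\sigma$ on $\RV_\infty(K)$;
\item a compatible embedding $f\colon F\to K'$ that commutes with $\sigma$.
\end{itemize}

\begin{proposition}\label{prop:step}
Let $(M',\rho,f)$ be a target for $F\neq K$. Then $f$ extends to a compatible embedding into $K'$ that commutes with $\sigma$ and is defined on a strictly larger $\sigma$-stable analytic subfield of $K$.
\end{proposition}

\begin{proof}
Pick $a\in K\setminus F$. For $i\geq0$, let $(b_i,b'_i)$ be the pair of balls of $\sigma^i(a)$ over $\sigma^i(F)$. Since $f$ and $\rho$ commute with $\sigma$, we have $b_i=\sigma^i(b_0)$ and $b'_i=\sigma^i(b'_0)$. The sets $B'_c\cap K'$ that define $b'_0\cap K'$ form a chain of non-empty countable intersections of definable sets. So $b'_0\cap K'\neq\emptyset$ by saturation. Put $F_i=F\langle a,\dots,\sigma^{i-1}(a)\rangle$.

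Suppose first that $b_i\cap F_i^\alg=\emptyset$ for all $i$, and take $a'\in b'_0\cap K'$. Applying Proposition~\ref{prop:trans} repeatedly, we extend $f$ to $\bigcup_iF_i$ with $\sigma^i(a)\mapsto\sigma^i(a')$. This extension has the required properties.

Otherwise, let $n$ be least such that $b_n$ meets $F_n^\alg$. Among the monic polynomials over $F_n$ with a root in $b_n$, choose one of least degree $\ell$. Write it as $t(a,\dots,\sigma^{n-1}(a),X_n)$, where
\[t=X_n^\ell+\sum_{j<\ell}t_j(X_0,\dots,X_{n-1})X_n^j\]
and the $t_j$ are terms over $F$. Neither $n$ nor $t$ depends on the target.

\begin{claim}\label{claim:main}
The following hold for every target $(M',\rho,f)$ for $F$.
\begin{enumerate}
\item For all $\bar x'\in b'_0\times\dots\times b'_{n-1}$, the map $f$ extends to a compatible embedding $F_n\to L'$ that sends $\sigma^i(a)$ to $x'_i$ for $i<n$.
\item For all such $\bar x'$, the polynomial $t^f(\bar x',X_n)$ has exactly one root in $b'_n$.
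\item Let $a'\in b'_0\cap K'$ and $h=\sigma^{-n}\bigl(t^f(\pr(a'))/\partial_nt^f(\pr(a'))\bigr)$. Then $a'+\Ov h\subseteq b'_0$, and there is $e'\in K'$ with $t^f(\pr(e'))=0$ and $v(e'-a')\geq v(h)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Part (i) follows from $n$ applications of Proposition~\ref{prop:trans}.

Let $D=b'_0\times\dots\times b'_n$. By (i), for every term $s(X_0,\dots,X_{n-1})$ over $F$, the function $\rv_\infty(s^f)$ is constant on $D$. Because $t$ is monic, each polynomial $\partial_it(a,\dots,\sigma^{n-1}(a),X_n)$, for $i\leq n$, has degree less than $\ell$. So it is either zero or has no root in $b_n$, and for $i=n$ it is not zero. By Lemma~\ref{lem:ball}, applied to the embeddings in (i), we have $\partial_it(\pr(a))\sim\partial_it^f(\bar y')$ for all $\bar y'\in D$. Thus $\rv_\infty(\partial_it^f)$ is constant on $D$, and it is non-zero for $i=n$.

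Fix $a'\in b'_0\cap K'$ and put $d_i=\partial_it^f(\pr(a'))\in K'$. We have $b'_i=\sigma^i(a')+\sigma^i(J)$, where
\[J=\{z\in L':w(z)>w(a'-f(c))\text{ for all }c\in F\}.\]
So Proposition~\ref{prop:lin} applies, and \eqref{eq:lin} holds for $t^f$ and $\bar d$ on $D$.

In (ii), a root exists by (i) and Lemma~\ref{lem:ball}. It is unique by \eqref{eq:lin}.

For (iii), we may assume that $h\neq0$, as otherwise $e'=a'$ works. Let $y\in b'_n$ be the root of $t^f(a',\dots,\sigma^{n-1}(a'),X_n)$. By \eqref{eq:lin}, $w(t^f(\pr(a')))=w(d_n(\sigma^n(a')-y))$. Since $\sigma^n(a')-y\in\sigma^n(J)$, we get $h\in J$, which proves the first assertion. Explicitly, $v(h)>v(m(a'-f(c)))$ for all $c\in F$ and all integers $m\geq1$. By saturation, there is $\xi\in v(K'^\times)$ with
\[v(m(a'-f(c)))\leq\xi<v(h)\qquad\text{for all such $c$ and $m$.}\]
Every $x\in K'$ with $v(x-a')>\xi$ lies in $b'_0$, and so $\pr(x)\in D$. A strict inequality for $w$ implies the same one for $v$, so \eqref{eq:lin} gives the first condition of a $\sigma$-Hensel configuration for $(t^f,a',\bar d,\xi)$. The second holds because
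\[v(t^f(\pr(a')))=v(d_n)+\sigma^n(v(h))>v(d_n)+\sigma^n(\xi).\]
Now $\sigma$-Henselianity of $M'$ provides $e'$.
\end{proof}

By part (iii), there is $e'\in b'_0\cap K'$ with $t^f(\pr(e'))=0$. To find a solution in $K$, let $M^*$ be an $|M|^+$-saturated elementary extension of $M$. With the inclusion maps, it is also a target for $F$. Apply (iii) to it with $a'=a$, so that $h\in K$. Since $M\preccurlyeq M^*$, there is $e\in K$ with $t(\pr(e))=0$ and $v(e-a)\geq v(h)$. Then $e\in b_0$, and in particular $e\notin F$.

Let $F_e=F\langle e,\dots,\sigma^{n-1}(e)\rangle$. Part (i) for $M^*$ gives an analytic isomorphism $F_n\to F_e$ over $F$ that preserves $\rv_\infty$ and sends $\sigma^i(a)$ to $\sigma^i(e)$. Compose its inverse with the embedding given by (i) for $M'$, and apply Proposition~\ref{prop:alg}. We obtain a compatible embedding $\varphi\colon F_e^\alg\to L'$ that extends $f$ and sends $\sigma^i(e)$ to $\sigma^i(e')$ for $i<n$.

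We show by induction on $m$ that $\sigma^m(e)\in F_e^\alg$ and $\varphi(\sigma^m(e))=\sigma^m(e')$. Let $m=n+j$ with $j\geq0$. The element $\sigma^m(e)$ is a root of the monic polynomial
\[P(X)=t^{\sigma^j}\bigl(\sigma^j(e),\dots,\sigma^{m-1}(e),X\bigr).\]
By induction, $P$ has its coefficients in $F_e^\alg$, so $\sigma^m(e)\in F_e^\alg$. Also by induction, $P^\varphi$ is the image under $\sigma^j$ of $t^f(e',\dots,\sigma^{n-1}(e'),X)$. By (ii), the only root of $P^\varphi$ in $b'_m=\sigma^j(b'_n)$ is therefore $\sigma^m(e')$. But $\varphi(\sigma^m(e))$ is a root of $P^\varphi$, and it lies in $b'_m$ because $\sigma^m(e)\in b_m$ and $\varphi$ is compatible. This completes the induction.

The restriction of $\varphi$ to $F\langle\sigma^m(e):m\geq0\rangle$ thus takes its values in $K'$ and commutes with $\sigma$. It is the required extension.
\end{proof}

\begin{theorem}[Rideau]\label{thm:main}
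The theory $\TH$ eliminates quantifiers resplendently relative to $\RV$.
\end{theorem}

\begin{proof}
Let $T\supseteq\TH$ be a theory in an $\RV$-enrichment, with a predicate added for each formula of the $\RV$-part, and let $\mathcal L$ be the resulting language. Let $M,M'\models T$ with $M'$ $(|M|+|\mathcal L|)^+$-saturated, and let $f_0$ embed a substructure $C$ of $M$ into $M'$. By the usual criterion, it suffices to extend $f_0$ to an embedding of $M$.

On the $\RV$-parts, $f_0$ is a partial elementary map. By saturation it extends to an elementary embedding $\rho_0$ of the $\RV$-part of $M$ into that of $M'$. Since $C$ contains the constants from $A$, Proposition~\ref{prop:rho} applies and yields $\rho$. By \eqref{eq:rho}, $\rho$ commutes with $\sigma$ on $\RV_\infty(K)$.

The field sort of $C$ is a $\sigma$-stable analytic subfield of $K$, and $(M',\rho,f_0)$ is a target for it. By Zorn's lemma and Proposition~\ref{prop:step}, $f_0$ extends on the field sort to a compatible embedding $f\colon K\to K'$ that commutes with $\sigma$. By \eqref{eq:rho}, $\rv_n\circ f=\rho_0\circ\rv_n$ for all $n$. No other symbol links the field to the $\RV$-part, so $f\cup\rho_0$ is an embedding of $M$ into $M'$ that extends $f_0$.
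\end{proof}

\end{document}
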